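\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PPT}{\mathrm{PPT}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tp}{{\mathrm t}}
\newcommand{\term}[1]{\underline{\it #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}
\begin{center}
{\large\bf ASYMPTOTIC QUANTUM PARAMETER ESTIMATION\\[2mm]
WITH BOUND ENTANGLED MEASUREMENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A collective measurement on many samples of a mixed state can be more precise than all separate measurements. Which kind of quantum correlation does this gain need? For every finite-dimensional family, we determine the asymptotically attainable covariance matrices when the measurement has a positive partial transpose (PPT) on every set of at most $\alpha n$ of the $n$ samples. The case $\alpha=0$ is the attainability of the Holevo bound. We also solve the problem for measurements that are separable for every division of the samples into $k$ groups. For two parameters, the exact limit of measurements that are PPT on all sets is the Nagaoka bound. In the spin 1/2 full family, this limit has a closed form and lies strictly between the separate and the collective bound.
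\end{abstract}

\section{Introduction}
Hayashi \cite{Hay97} compared two bounds for the weighted mean square error of locally unbiased measurements: the bound $C(G)$ attainable on one sample, and the bound $C_A(G)$ attainable asymptotically by collective measurements. He announced that $C(G)>C_A(G)$ for mixed states in the spin 1/2 full family and in two of its subfamilies, and gave both values.

Both ends of this comparison are now well understood. Gill and Massar \cite{GM} proved an information inequality for all separable measurements. Hayashi and Matsumoto \cite{HM} treated collective measurements in the spin 1/2 system. The equality of $C_A(G)$ with the Holevo bound \cite{Hol} was established for general families in \cite{KG,YFG,YCH}, with recent constructions in \cite{Tsang,Zhou}. Finite numbers of samples and rates of convergence are studied in \cite{Li,ZH,ASW}. In these works, correlation is limited through the number of samples measured together.

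In this paper all samples may be measured together, and we limit the kind of entanglement in the measurement operators. Our main case is that of operators which are PPT across every cut of the samples. Any entanglement in such an operator is bound entanglement. This class is also the usual tractable relaxation of separate measurements \cite{Har}. Akresh and Beckey \cite{AB} showed that the relaxation preserves the order of the sample complexity of purity testing and product testing. It matters that the condition is imposed on all cuts at once. For one fixed cut, a product of two collective measurements already attains $C_A(G)$.

We obtain the following results.
\begin{enumerate}
\item Theorem \ref{main} gives single-sample formulas, with converse and attainability, for two scales of measurement classes. The Holevo bound is one endpoint. It remains attainable when the PPT condition is imposed on all sets of $o(n)$ samples.
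\item For two parameters, the PPT bound equals the lower bound that Nagaoka \cite{Nag} introduced for one sample. This gives his bound an exact operational meaning in every finite dimension.
\item In the spin 1/2 full family, bound entanglement always reduces the error, and never reduces it to $C_A(G)$. In Hayashi's two subfamilies it gives no reduction at all.
\item In dimension $D$, the Gill--Massar constant $D-1$ becomes exactly $(D^2-1)/2$ for PPT measurements.
\end{enumerate}

Partial transposition appears in \cite{HO,PH} in another role, between the parameter index and the quantum system. Conlon et al.\ \cite{Con} studied measurements that are PPT for one cut numerically, in state discrimination. T\'oth et al.\ \cite{Toth} found PPT states that violate spin squeezing inequalities, a counterpart for states of our spin 1/2 result.

Our proofs use several known ideas. Transposing a sample reverses its commutators, as in the work on antiparallel spins \cite{GP,MM}. Fluctuations asymptotically satisfy the Weyl relations \cite{GVV}, and sample averages asymptotically commute \cite{RW}. Finally, conditions (\ref{condT}) and (\ref{condS}) below are modelled on the PPT and separability criteria for Gaussian states \cite{WW}.

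\section{Asymptotic Quantum Parameter Estimation with Restricted Correlation}
Let $\{\rho_\theta\mid\theta\in\Theta\subset{\bf R}^d\}$ be a differentiable family of states on ${\cal H}={\bf C}^D$. Fix an interior point $\theta_0$ at which the derivatives $\partial_j\rho$ are linearly independent. The state $\rho=\rho_{\theta_0}$ may have any rank. We write $L_j$ for the symmetric logarithmic derivatives (SLDs) and $J$ for the SLD Fisher information matrix. A weight $G$ is a real positive definite matrix.

A measurement $M$ on $n$ samples consists of operators $M_x\ge0$ on ${\cal H}^{\otimes n}$ with $\sum_xM_x=I$, and of estimates $\theta_0+t_x\in{\bf R}^d$. It is \term{locally unbiased} if
\[
\sum_xt^i_x\tr M_x\rho^{\otimes n}=0,\qquad
\sum_xt^i_x\,\partial_j\tr M_x\rho_\theta^{\otimes n}\big|_{\theta_0}=\delta^i_j .
\]
Its covariance matrix is $V(M)=\sum_xt_xt_x^\tp\tr M_x\rho^{\otimes n}$.

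Let $\Gamma_A$ be the transposition of the samples in $A\subset\{1,\dots,n\}$. We consider two kinds of classes.
\begin{itemize}
\item For $0\le\alpha\le1$, the class $\PPT_\alpha$ requires $M_x^{\Gamma_A}\ge0$ for all $x$ and all $A$ with $|A|\le\alpha n$. Thus $\PPT_0$ is unrestricted. For $\alpha\ge1/2$ the condition holds for all $A$, and we write $\PPT$.
\item For $k\ge2$, the class $\SEP_k$ requires that, for \emph{every} division of the samples into $k$ possibly empty groups, each $M_x$ is a sum of tensor products of $k$ positive operators.
\end{itemize}
Separate measurements belong to $\SEP_k$, and $\SEP_k\subset\PPT$.

We use finitely many outcomes except in Proposition \ref{wish}. This does not affect any infimum below. Indeed, coarse-graining preserves each class and approximates the relevant moments, and an affine correction then restores local unbiasedness.

Let ${\cal X}$ be the set of tuples $X=(X^1,\dots,X^d)$ of Hermitian operators on ${\cal H}$ with $\tr\rho X^i=0$ and $\tr(\partial_j\rho)X^i=\delta^i_j$. For Hermitian $\omega$ put
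\[
Z_\omega=Z_\omega(X):=[\tr\omega X^iX^j]_{i,j}=R_\omega+iB_\omega ,
\]
where $R_\omega$ is real symmetric and $B_\omega$ is real antisymmetric.

The set ${\cal V}(\PPT_\alpha)$ consists of the real symmetric matrices $V$ such that, for some $X\in{\cal X}$,
\begin{equation}\label{condT}
V\ge Z_{\rho-\omega}+Z_\omega^\tp=R_\rho+iB_{\rho-2\omega}
\quad\text{whenever }0\le\omega\le\rho,\ \tr\omega\le\alpha .
\end{equation}
For $\alpha\ge1/2$ the trace condition can be dropped, by the symmetry $\omega\leftrightarrow\rho-\omega$.

The set ${\cal V}(\SEP_k)$ consists of the real symmetric $V$ for which some $X\in{\cal X}$ has the following property. For every decomposition $\rho=\omega_1+\dots+\omega_k$ with $\omega_l\ge0$, there are real symmetric $V_l$ with
\begin{equation}\label{condS}
V_l\ge Z_{\omega_l},\qquad V\ge V_1+\dots+V_k .
\end{equation}

\begin{theorem}\label{main}
Let $\mathsf M$ be $\PPT_\alpha$ or $\SEP_k$, with $\alpha$ or $k$ fixed.

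{\rm(a)} There is a sequence $\epsilon_n\to0$ such that, for large $n$, every locally unbiased $M\in\mathsf M$ on $n$ samples satisfies $(1+\epsilon_n)\,nV(M)\in{\cal V}(\mathsf M)$. For $\PPT_0$, $\PPT$ and $\SEP_k$, this holds for every $n$ with $\epsilon_n=0$.

{\rm(b)} Let $V\in{\cal V}(\mathsf M)$ and $\gamma>0$. For all large $n$, some locally unbiased $M\in\mathsf M$ on $n$ samples satisfies $nV(M)\le V+\gamma I$.

Consequently, with $M$ ranging over locally unbiased measurements,
\[
C_{\mathsf M}(G):=\lim_{n\to\infty}\ \inf_{M\in\mathsf M}n\tr GV(M)=\inf_{V\in{\cal V}(\mathsf M)}\tr GV .
\]
\end{theorem}

Parts (a) and (b) are proved in Appendices A and B.

For $\alpha=0$, condition (\ref{condT}) is Holevo's condition $V\ge Z_\rho$, and $C_{\PPT_0}=C_A$. For fixed $X$ we have $\|B_\omega\|=O(\tr\omega)$, so $C_{\PPT_\alpha}(G)\to C_A(G)$ as $\alpha\to0$. This strengthens the attainability of the Holevo bound as follows.

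\begin{corollary}\label{small}
Let $a_n=o(n)$. The Holevo bound is asymptotically attained by measurements that are PPT on every set of at most $a_n$ samples.
\end{corollary}

At the other end of the scale we find the Nagaoka bound.

\begin{corollary}\label{nag}
If $d=2$, then ${\cal V}(\SEP_k)={\cal V}(\PPT)$ for all $k\ge2$, and
\[
C_{\PPT}(G)=\inf_{X\in{\cal X}}\Bigl\{\tr GR_\rho+\sqrt{\det G}\,\bigl\|\sqrt\rho\,[X^1,X^2]\sqrt\rho\,\bigr\|_1\Bigr\}.
\]
\end{corollary}
\begin{proof}
Put $b(\tau)=(B_\tau)_{12}$, and let $\beta_\alpha(X)$ be the maximum of $|b(\rho-2\omega)|$ over the $\omega$ in (\ref{condT}). For $N=V-R_\rho$, condition (\ref{condT}) says that $N\ge0$ and $\det N\ge\beta_\alpha^2$. The arithmetic-geometric mean inequality, with equality for $N\propto G^{-1}$, gives
\begin{equation}\label{two}
C_{\PPT_\alpha}(G)=\inf_{X\in{\cal X}}\bigl\{\tr GR_\rho+2\beta_\alpha(X)\sqrt{\det G}\bigr\}.
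\end{equation}
For $\alpha=1$, the operator $\rho-2\omega$ ranges over $\sqrt\rho\,U\sqrt\rho$ with $-I\le U\le I$. Hence $2\beta_1$ is the stated trace norm.

Every decomposition of $\rho$ satisfies $\sum_l|b(\omega_l)|\le\beta_1$. So (\ref{condT}) implies (\ref{condS}) with $V_l=R_{\omega_l}+N|b(\omega_l)|/\beta_1$, where the last term is omitted if $\beta_1=0$. Conversely, (\ref{condS}) implies (\ref{condT}), because a real matrix that dominates $Z_\omega$ also dominates $Z_\omega^\tp$.
\end{proof}

The covariance $2J^{-1}$ is known to be asymptotically attainable by unrestricted measurements \cite{ATD,PSW,PSTW,Zhou}. We next attain it in $\SEP_k$, even for $k=o(n)$. The measurement is a version of the pretty good measurement of \cite{Haah}, and is related to that of \cite{PSTW}. The property we need is its exact factorization.

\begin{proposition}\label{wish}
Let $X^i=\sum_j(J^{-1})^{ij}L_j$. For all $n$ and $k$ there is a locally unbiased $M\in\SEP_k$ with
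\[
nV(M)=2J^{-1}+\frac{kD}{n}[\tr X^iX^j]_{i,j}.
\]
Its measurement operators depend only on $n$, $k$ and $D$.
\end{proposition}
\begin{proof}
For $\nu\ge D$, let $\mu_\nu$ be the Wishart law on positive definite $D\times D$ matrices, with density proportional to $(\det\Sigma)^{\nu-D}e^{-\tr\Sigma}$. The operator $K=\int\Sigma^{\otimes n}d\mu_\nu$ is positive definite. It commutes with $U^{\otimes n}$ for all unitary $U$, and hence with all $\Sigma^{\otimes n}$. Therefore $M_{n,\nu}(d\Sigma)=K^{-1}\Sigma^{\otimes n}\mu_\nu(d\Sigma)$ is a measurement.

For Hermitian $H<I$, the substitution $\Sigma=(I-H)^{-1/2}\Sigma'(I-H)^{-1/2}$ gives
\begin{equation}\label{lap}
\int e^{\tr H\Sigma}M_{n,\nu}(d\Sigma)=\det(I-H)^{-\nu}\,[(I-H)^{-1}]^{\otimes n}.
\end{equation}
Take $\nu=kD$ and any groups $A_1,\dots,A_k$. By uniqueness of Laplace transforms, $M_{n,\nu}$ is obtained by measuring $M_{|A_l|,D}$ on each group and adding the outcomes. So it belongs to $\SEP_k$.

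By (\ref{lap}), $\hat\rho=(\Sigma-\nu I)/n$ is unbiased for every state. Also by (\ref{lap}), if $\tr\rho H=0$, then $\tr H\Sigma$ has variance $\nu\tr H^2+2n\tr\rho H^2$. Take $t^i=\tr X^i\hat\rho$.
\end{proof}

Thus every family satisfies
\[
\tr GJ^{-1}\le C_A(G)\le C_{\PPT}(G)\le C_{\SEP_k}(G)\le\min\{C(G),\,2\tr GJ^{-1}\}.
\]

\section{Examples}
\subsection{Spin 1/2 system full family}
We use the Bloch vector as the parameter, and rotate so that $\rho=(I+r\sigma_3)/2$ with $0\le r<1$. Write a covariance matrix as $V=J^{-1/2}W^{-1}J^{-1/2}$. Let $w_1\ge w_2\ge w_3>0$ be the eigenvalues of $W$, and $g_1\ge g_2\ge g_3$ those of $J^{-1/2}GJ^{-1/2}$.

For separable measurements, the attainable set is $w_1+w_2+w_3\le1$, and $C(G)=(\sqrt{g_1}+\sqrt{g_2}+\sqrt{g_3})^2$ \cite{Hay97,GM}. Bound entanglement removes exactly one term from this constraint.

\begin{theorem}\label{spin}
For all $k\ge2$,
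\[
{\cal V}(\PPT)={\cal V}(\SEP_k)=\{J^{-1/2}W^{-1}J^{-1/2}\mid W>0,\ w_1+w_2\le1\}.
\]
Every element of this set is also asymptotically attainable in $\SEP_{k_n}$ if $k_n=o(n)$. Moreover,
\[
C_{\PPT}(G)=\begin{cases}
(\sqrt{g_1}+\sqrt{g_2+g_3})^2&\text{if }g_1\ge g_2+g_3,\\
2(g_1+g_2+g_3)&\text{otherwise},
\end{cases}
\]
and $C(G)>C_{\PPT_\alpha}(G)>C_A(G)$ for every $G$ and every $\alpha>0$.
\end{theorem}
\begin{proof}
The only element of ${\cal X}$ is $(\sigma_1,\sigma_2,\sigma_3-r)$. Put $s=\sqrt{1-r^2}$. Then $R_\rho=J^{-1}=\mathrm{diag}(1,1,s^2)$, and $(B_\tau)_{ij}=\sum_m\varepsilon_{ijm}b_m$ with $b_m=\tr\tau\sigma_m$.

Let $\tau=\sqrt\rho\,U\sqrt\rho$ with $-I\le U\le I$. The extreme points $U=e\cdot\sigma$, $|e|=1$, give $b=(se_1,se_2,e_3)$. The remaining extreme points $U=\pm I$ give $b=(0,0,\pm r)$. So $b$ ranges over the ellipsoid $\{sJ^{1/2}e\mid|e|\le1\}$.

Put $N=V-J^{-1}$. The inequalities $N\ge iB_\tau$ force $N>0$, since a real null vector of $N$ would be annihilated by every $B_\tau$. For $N>0$, the eigenvalues of $iN^{-1/2}B_\tau N^{-1/2}$ are $0$ and $\pm(b^\tp Nb/\det N)^{1/2}$.

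With $\tilde N=J^{1/2}NJ^{1/2}=W^{-1}-I$, condition (\ref{condT}) therefore reads $e^\tp\tilde Ne\le\det\tilde N$ for all unit $e$. This says that the two smallest eigenvalues of $\tilde N$ have product at least one. Equivalently, $w_1+w_2\le1$.

For attainability, choose coordinates with $J=I$. Put $w=\max\{w_1,1/2\}$, and let $e$ be a unit eigenvector for $w_1$. Then
\[
W\le W':=(2w-1)ee^\tp+(1-w)I .
\]
Measure $e\cdot L$ separately on a fraction $2w-1$ of the samples, and call the average $a$. Apply Proposition \ref{wish} to the other samples, and call the result $t$. This measurement is in $\SEP_{k_n}$. The combination $W'^{-1}[(2w-1)ae+(1-w)t]$ is locally unbiased, and $n$ times its covariance tends to $W'^{-1}\le W^{-1}$. By Theorem \ref{main}(a), ${\cal V}(\PPT)$ lies in the closure of ${\cal V}(\SEP_k)$. The latter set is closed, because $X$ is unique and $0\le V_l\le V$. The reverse inclusion always holds.

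Minimizing $g_1/w+(g_2+g_3)/(1-w)$ over $1/2\le w<1$ gives $C_{\PPT}(G)$. A matrix $W>0$ of trace one has $w_1+w_2<1$ and can be scaled up. Hence $C(G)>C_{\PPT}(G)$.

Finally, let $c_G>0$ be the minimum of $\tr GN$ under the single constraint given by $b=(0,0,1)$. Then $C_A(G)=\tr GJ^{-1}+rc_G$. If $\alpha>0$, a small multiple $\omega$ of $I-\sigma_3$ is allowed in (\ref{condT}). It gives $b=(0,0,r')$ with $r'>r$, so $C_{\PPT_\alpha}(G)\ge\tr GJ^{-1}+r'c_G$.
\end{proof}

The last inequality shows that $o(n)$ in Corollary \ref{small} cannot be improved. For $G=J$, the three bounds are
\[
C(J)=9,\qquad C_{\PPT}(J)=6,\qquad C_A(J)=3+2r .
\]

\subsection{Subfamily $r=r_0$}
Let the length $0<r_0\le1$ of the Bloch vector be known. After a rotation, $\rho=(I+r_0\sigma_3)/2$ and $\partial_j\rho=r_0\sigma_j/2$ for $j=1,2$. The elements of ${\cal X}$ are $X^j=\sigma_j/r_0+\lambda_j(\sigma_3-r_0)$.

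For $\lambda=0$ we have $b(\tau)=r_0^{-2}\tr\tau\sigma_3$, and so $\beta_\alpha=r_0^{-2}\min\{1,r_0+2\alpha\}$. This maximum is attained at a diagonal $\omega$, where $b$ does not depend on $\lambda$. Also, $R_\rho$ is smallest at $\lambda=0$. Hence (\ref{two}) gives
\[
C_{\PPT_\alpha}(G)=\frac1{r_0^2}\Bigl(\tr G+2\min\{1,r_0+2\alpha\}\sqrt{\det G}\Bigr).
\]
This interpolates linearly between the two formulas of \cite{Hay97}. It equals $C_A(G)$ at $\alpha=0$ and reaches $C(G)$ at $\alpha=(1-r_0)/2$.

\subsection{Subfamily $\phi=0$}
Let the Bloch vector lie in a known plane. We may take $\rho=(I+r\sigma_3)/2$ with $r<1$, and
\[
X=(\sigma_1+\lambda_1\sigma_2,\ \sigma_3-r+\lambda_2\sigma_2).
\]
For every $\lambda$, we have $R_\rho\ge J^{-1}$ and $|b(\sqrt\rho\,\sigma_2\sqrt\rho)|=\sqrt{1-r^2}=\sqrt{\det J^{-1}}$. So (\ref{two}) is at least the value of $C(G)$ in \cite{Hay97}, and
\[
C_{\PPT}(G)=\tr GJ^{-1}+2\sqrt{\det GJ^{-1}}=C(G).
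\]
By Theorem \ref{main}(a), no PPT measurement on any number of samples improves on separate measurements. Unrestricted measurements reach $\tr GJ^{-1}$.

\subsection{$D$-level system full family}
Let $\rho>0$ and $d=D^2-1$, and let $F$ be the Fisher information matrix of the outcome. Separable measurements on $n$ samples satisfy $\tr J^{-1}F\le n(D-1)$ \cite{GM}. Hence $C(J)\ge(D+1)(D^2-1)$.

\begin{theorem}
Every PPT measurement on $n$ samples satisfies
\[
\tr J^{-1}F\le n(D^2-1)/2 .
\]
The constant is asymptotically sharp at every $\rho>0$, and $C_{\PPT}(J)=C_{\SEP_k}(J)=2(D^2-1)$.
\end{theorem}
\begin{proof}
Write $F(u)=u^\tp Fu$. For $D=2$ and $J$-orthonormal $u,v$, we have
\begin{equation}\label{pair}
F(u)+F(v)\le n .
\end{equation}
If $F$ is invertible, this follows from Theorems \ref{main}(a) and \ref{spin}, because $F^{-1}$ times the score is locally unbiased with covariance $F^{-1}$. Otherwise, mix in an informationally complete product measurement with a probability that tends to zero.

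In general let $\rho=\sum_ap_a|a\rangle\langle a|$. Fix $a<b$, put $c_{ab}=p_a+p_b$, and vary only the block on $|a\rangle,|b\rangle$. Each sample is then an unknown spin 1/2 state with probability $c_{ab}$, and a fixed orthogonal state otherwise. Given the set of samples of the first type, the measurement induced on them is PPT. That set has mean size $nc_{ab}$, and the SLD metric is $c_{ab}$ times that of the spin. By convexity of the Fisher information, (\ref{pair}) holds within this block.

Let $x_{ab},y_{ab}$ be orthonormal off-diagonal tangent vectors of the block. Complete them by the unit vector $z_{ab}=\sqrt{p_ap_b/c_{ab}}\,(|a\rangle\langle a|-|b\rangle\langle b|)$. By (\ref{pair}), the three values of $F$ add up to at most $3n/2$.

On diagonal directions, the inverse metric is $\mathrm{diag}(p)-pp^\tp=\sum_{a<b}c_{ab}z_{ab}z_{ab}^\tp$. Since $\sum_{a<b}c_{ab}=D-1$,
\begin{align*}
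\tr J^{-1}F&=\sum_{a<b}\bigl[F(x_{ab})+F(y_{ab})+c_{ab}F(z_{ab})\bigr]\\
&\le n\sum_{a<b}\Bigl[(1-c_{ab})+\frac32c_{ab}\Bigr]=\frac{n(D^2-1)}2 .
\end{align*}
The classical Cram\'er--Rao inequality and the Schwarz inequality now give $n\tr JV(M)\ge2(D^2-1)$. Proposition \ref{wish} attains both bounds in the limit.
\end{proof}

\subsection{A family in which $\PPT$ and $\SEP_3$ differ}
Let $\rho_\theta=\frac13\bigoplus_{l=1}^3\psi_l(\theta)$ at $\theta_0=0\in{\bf R}^3$. Here $\psi_l$ is the pure spin state near $|{\uparrow}\rangle$ whose first two Bloch components are $\theta^{l+1},\theta^{l+2}$, with indices modulo 3. Then $J=\frac23I$.

For $X=J^{-1}L$ and $-\rho\le\tau\le\rho$, the entries of $B_\tau$ have modulus at most $3/4$. So $iB_\tau\le\frac{3\sqrt3}4I$, and $C_{\PPT}(I)\le\frac94(2+\sqrt3)<9$.

Now take any $X\in{\cal X}$, and let $\omega_l$ in (\ref{condS}) be the $l$-th block of $\rho$. Put $y_l=\mathrm{Re}\,\langle{\downarrow}_l|X^{l+1}-iX^{l+2}|{\uparrow}_l\rangle$. Evaluating $V_l\ge Z_{\omega_l}$ on the vector $e_{l+1}-ie_{l+2}$ gives $\tr V_l\ge y_l^2/3$. The identity $\sum_i\tr(\partial_i\rho)X^i=3$ gives $\sum_ly_l=9$. Hence $\tr V\ge9$, and $C_{\SEP_3}(I)=2\tr J^{-1}=9$.

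\section{Conclusion}
Theorem \ref{main} determines how much of the collective gain is available from bound entanglement. It always brings the error within a factor of two of the Holevo bound. For two parameters it reaches the Nagaoka bound and goes no further.

These results are pointwise, of first order in $1/n$, and finite-dimensional. The rate of convergence in Theorem \ref{main}(b) remains open, as does the case of growing $k$ in a general family.

\appendix
\section{Proof of Theorem \ref{main}(a)}
Put $T^i=\sum_xt^i_xM_x$. Let $E_j(T^i)$ be the operator on sample $j$ obtained by taking the expectation of $T^i$ in the state $\rho$ on all other samples. Define the operator
\[
X^i=\sum_{j=1}^nE_j(T^i)\quad\text{on }{\cal H}.
\]
Local unbiasedness says exactly that $X\in{\cal X}$. For $c\in{\bf C}^d$ we write $c\cdot X=\sum_ic_iX^i$. A subscript $j$ on an operator means that it acts on sample $j$.

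\subsection{The class $\PPT_\alpha$}
Fix $0\le\omega\le\rho$ and $c\in{\bf C}^d$. Put $Y=c\cdot X$, $T_c=c\cdot T$, $v=c^*V(M)c$ and
\[
\zeta=\tr(\rho-\omega)Y^*Y+\tr\omega YY^*=c^*(Z_{\rho-\omega}+Z_\omega^\tp)c .
\]
Let $\Omega_A$ be the tensor product with factors $\omega$ on $A$ and $\rho-\omega$ elsewhere. Then $\sum_A\Omega_A=\rho^{\otimes n}$. Define
\begin{align*}
Q_A&=\frac1n\Bigl(\sum_{j\notin A}Y_j+\sum_{j\in A}Y_j^\tp\Bigr),\\
\Delta_A&=\sum_x\tr\Omega_A^{\Gamma_A}(c\cdot t_x-Q_A)^*M_x^{\Gamma_A}(c\cdot t_x-Q_A).
\end{align*}
We have $\Delta_A\ge0$ whenever all $M_x^{\Gamma_A}$ are positive. Expanding gives
\begin{align}
\Delta_A&=\sum_x|c\cdot t_x|^2\tr\Omega_AM_x-2\,\mathrm{Re}\,h_A+\tr\Omega_A^{\Gamma_A}Q_A^*Q_A,\label{expand}\\
h_A&=\frac1n\Bigl(\sum_{j\notin A}\tr\Omega_AY_j^*T_c+\sum_{j\in A}\tr Y_j^*\Omega_AT_c\Bigr).\nonumber
\end{align}

Now sum over all $A$. The first term gives $v$. The definition of $X$ gives $\sum_Ah_A=\zeta/n$. The last term also gives $\zeta/n$, since products on different samples contribute $|\tr\rho Y|^2=0$. Therefore
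\[
\sum_A\Delta_A=v-\zeta/n .
\]
For $\PPT$, all $\Delta_A$ are nonnegative, so $nv\ge\zeta$. For $\PPT_0$, only $\omega=0$ is needed and only $A=\emptyset$ contributes. This proves both cases.

Next let $\alpha>0$ and $\tr\omega\le\alpha(1-n^{-1/3})$. Let $\pi_n$ be the probability that a binomial variable with parameters $n-1$ and $\alpha(1-n^{-1/3})$ exceeds $\alpha n-1$. By Hoeffding's inequality, $n\pi_n\to0$. We use the Schwarz inequality
\begin{equation}\label{cs}
|\tr MS\Omega|^2\le\tr(M\Omega)\,\tr(MS\Omega S^*)\qquad(M,\Omega\ge0).
\end{equation}
Apply it for each $j$ with $M=M_x$, taking $S=Y_j$ if $j\notin A$ and $S=Y_j^*$ if $j\in A$. The sum of $\tr S\Omega_AS^*$ over $|A|>\alpha n$ is at most $\zeta\pi_n$. Hence
\[
\sum_{|A|>\alpha n}|h_A|\le\sqrt{v\zeta\pi_n}.
\]
The first and last terms of (\ref{expand}) are always nonnegative, so
\[
nv-\zeta\ge-2n\sqrt{v\zeta\pi_n}\ge-\sqrt{n\pi_n}\,(nv+\zeta).
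\]
Thus $\zeta\le(1+o(1))nv$, uniformly in $M$, $c$ and $\omega$.

If we only know $\tr\omega\le\alpha$, apply this to $(1-n^{-1/3})\omega$. Since $\zeta$ is affine in $\omega$ and nonnegative at $\omega=0$, this costs at most a further factor $(1-n^{-1/3})^{-1}$. \qed

\subsection{The class $\SEP_k$}
Let $\rho=\sum_l\omega_l$, omitting zero terms. Put $q_l=\tr\omega_l$ and $m_l=q_l^{-1}\tr\omega_lX\in{\bf R}^d$, so that $\sum_lq_lm_l=0$.

For $s\in\{1,\dots,k\}^n$ let $\Omega_s=\bigotimes_j\omega_{s_j}$. Write $M_x=\sum_yM^s_{xy}$, where each $M^s_{xy}$ is a product of positive operators on the groups $\{j\mid s_j=l\}$. Then $P(s,x,y)=\tr\Omega_sM^s_{xy}$ is a probability distribution, and its $x$-marginal is the law of the outcome. On its support define
\[
w_0=\sum_jm_{s_j},\qquad
w_l^i=\frac{\tr M^s_{xy}S^i_l\Omega_s}{P(s,x,y)},\quad\text{where }
S^i_l=\sum_{j:s_j=l}(X^i-m^i_l)_j .
\]
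Put $Z_0=\sum_lq_lm_lm_l^\tp$ and $Z_l=Z_{\omega_l}-q_lm_lm_l^\tp$. For $l=0,\dots,k$,
\begin{equation}\label{mom}
\E[t\,w_l^\tp]=Z_l,\qquad\E|c\cdot w_l|^2\le n\,c^*Z_lc .
\end{equation}
The equality follows from the definition of $X$. The inequality follows from independence of the $s_j$ for $l=0$, and from (\ref{cs}) for $l\ge1$.

For distinct $l,l'\ge1$, the product form gives
\[
P\,w^i_lw^j_{l'}=\tr M^s_{xy}S^i_lS^j_{l'}\Omega_s,\qquad
P\,\overline{w^i_l}\,w^j_{l'}=\tr M^s_{xy}S^j_{l'}\Omega_sS^i_l .
\]
Both right sides vanish where $P=0$, since one factor of $M^s_{xy}$ then annihilates the corresponding factor of $\Omega_s$. Their sums over $x,y$ vanish because each $S^i_l$ is centered on its own group. In the same way, $\E[w_l\mid s]=0$.

Let ${\cal L}_l$ be the real span of the real and imaginary parts of the components of $w_l$. We have shown that ${\cal L}_0,\dots,{\cal L}_k$ are mutually orthogonal in $L^2(P)$. Let $t_l$ be the componentwise projection of $t$ onto ${\cal L}_l$. From $\E|c\cdot(t_l-w_l/n)|^2\ge0$ and (\ref{mom}), we get $n\E[t_lt_l^\tp]\ge Z_l$.

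For $l\ge1$ put $V_l=n\E[t_lt_l^\tp]+q_lm_lm_l^\tp$. Then $V_l\ge Z_{\omega_l}$, and Bessel's inequality gives
\[
nV(M)\ge\sum_{l=0}^kn\E[t_lt_l^\tp]\ge\sum_{l=1}^kV_l .
\]
This is (\ref{condS}). \qed

\section{Proof of Theorem \ref{main}(b)}
We build the measurement from product unitaries, for which partial transposes and tensor factorizations are explicit. We then show that a vanishing amount of white noise puts it exactly in the required class.

\subsection{A positivity lemma}
Let $X^1,\dots,X^d$ be Hermitian operators on a finite-dimensional space, and put ${\cal D}=\{\omega\ge0\mid\tr\omega\le1\}$. For $0\le n'\le n$, $\xi\in{\bf R}^d$ and Hermitian $H$, put
\[
U(\xi,H)=\bigl[\exp i(\xi\cdot X/\sqrt n+H/n)\bigr]^{\otimes n'} .
\]
Let $f(y)=\sum_\xi f_\xi e^{i\xi\cdot y}$ be a real trigonometric polynomial. Let $\chi(\omega)=\sum_H\chi_He^{i\tr\omega H}$ be a real function of Hermitian $\omega$, with $\sum_H|\chi_H|<\infty$. For real symmetric $N$, define the Hermitian operator
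\[
\Op[f,\chi,N]=\sum_{\xi,H}f_\xi\,\chi_H\,e^{-\xi^\tp N\xi/2}\,U(\xi,H).
\]

\begin{lemma}\label{pos}
Suppose that $f=|h|^2$ for a trigonometric polynomial $h$, and that $\chi\ge0$ on ${\cal D}$. Suppose also that $N\ge iB_\omega(X)$ for all $\omega\in{\cal D}$ with $\chi(\omega)\ne0$. Then $\Op[f,\chi,N]\ge-o(1)I$ as $n\to\infty$, uniformly in $n'$. If $f$ is constant, the condition on $N$ is unnecessary.
\end{lemma}
\begin{proof}
It suffices to treat an arbitrary sequence $n'=n'(n)$. We work in the $C^*$-algebra of bounded operator sequences modulo sequences that tend to zero in norm. Let $u(\xi)$ be the class of $U(\xi,0)$, and $m(H)$ the class of $n^{-1}\sum_{j\le n'}H_j$.

Two such averages have a commutator of norm $O(1/n)$. Conjugation by $U(\xi,0)$ changes an average by $O(n^{-1/2})$. So the $m(H)$ and the identity generate a commutative $C^*$-algebra ${\cal C}$ that commutes with all $u(\xi)$. The map $m$ is positive and $m(I)\le1$. Hence every character of ${\cal C}$ has the form $m(H)\mapsto\tr\omega H$ with $\omega\in{\cal D}$.

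For unitaries $a,b$ we have $\|a^{\otimes n'}-b^{\otimes n'}\|\le n\|a-b\|$. Errors of order $n^{-3/2}$ on one sample therefore vanish in the quotient. Taylor expansion shows that the class of $U(\xi,H)$ is $u(\xi)e^{im(H)}$, and that
\[
u(\xi)^*u(\eta)=u(\eta-\xi)\exp\bigl(\tfrac12m([\xi\cdot X,\eta\cdot X])\bigr).
\]
Thus the class of $\Op[f,\chi,N]$ is the finite sum
\[
\sum_{\xi,\eta}\overline{h_\xi}\,h_\eta\,u(\xi)^*K_{\xi\eta}\,u(\eta),
\]
where $K_{\xi\eta}\in{\cal C}$ takes at the character $\omega$ the value
\[
\chi(\omega)\,e^{-\xi^\tp N\xi/2}\,e^{\xi^\tp(N-iB_\omega)\eta}\,e^{-\eta^\tp N\eta/2}.
\]
By the Schur product theorem, this matrix in $(\xi,\eta)$ is positive semidefinite at every character. Hence $[K_{\xi\eta}]$ is a positive matrix over ${\cal C}$, and the class of $\Op[f,\chi,N]$ is positive. Its negative part therefore tends to zero in norm. For constant $f$, only $\xi=\eta=0$ occurs.
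\end{proof}

If $\chi=0$ on ${\cal D}$, the lemma applied to $\pm\chi$ shows that $\|\Op[f,\chi,N]\|\to0$.

\subsection{The operators}
Let $X$ witness $V\in{\cal V}(\mathsf M)$, and put $V'=V+\frac\gamma2I$ and $N=V'-R_\rho$. For the class $\PPT_\alpha$, set $k=1$ in what follows. There is $0<\delta<1$ with the following property, (T) for $\PPT_\alpha$ and (S) for $\SEP_k$. The norms are Hilbert--Schmidt norms.
\begin{itemize}
\item[(T)] If $\omega_0,\omega_1\ge0$, $\|\omega_0+\omega_1-\rho\|\le\delta$ and $\tr\omega_1\le\alpha+\delta$, then $N\ge iB_{\omega_0-\omega_1}$.
\item[(S)] If $\omega_l\ge0$ and $\|\sum_l\omega_l-\rho\|\le\delta$, there are real symmetric $N_l$ with $\sum_lN_l=N$ such that $N_l\ge iB_\omega$ whenever $\|\omega-\omega_l\|\le\delta$.
\end{itemize}
Indeed, by compactness these tuples are uniformly close, as $\delta\to0$, to tuples that satisfy the constraints with $\delta=0$. For those, (\ref{condT}) or (\ref{condS}) gives the inequalities with a margin of $\gamma I/(2k)$.

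We first choose a cutoff near $\rho$. Regard the Hermitian operators on ${\cal H}$ as ${\bf R}^{D^2}$, and pass to the torus of period $k+3$ with normalized Haar measure. Choose two smooth functions on this torus:
\begin{itemize}
\item a probability density $\kappa$ supported within $\delta/(4k)$ of $0$;
\item a function $0\le\chi_0\le1$ that equals one within $\delta/4$ of $\rho$ and is supported within $\delta/2$ of $\rho$.
\end{itemize}
Put $\chi=\chi_0*\kappa^{*k}$. Then $0\le\chi\le1$, $\chi(\rho)=1$ and $\sum_H|\chi_H|(1+\|H\|)<\infty$. By the choice of the period, a sum of $k$ elements of ${\cal D}$ that is within $\delta$ of $\rho$ on the torus is within $\delta$ of $\rho$ in norm.

Next we choose the outcomes. For an integer $\ell\ge2$, put $p=\ell^3$. Let $\Lambda=(\pi\ell/p){\bf Z}^d/2\pi\ell{\bf Z}^d$, a group of order $(2p)^d$. Define
\[
a_\xi=\prod_i(1-\ell|\xi_i|/p)_+\quad(\xi\in\ell^{-1}{\bf Z}^d),\qquad
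f^{(k)}(y)=\frac1{|\Lambda|}\sum_\xi a_\xi^k\,e^{i\xi\cdot y}.
\]
The function $f^{(1)}$ is a product of Fej\'er kernels, so it has the form $|h|^2$. Also $\sum_{z\in\Lambda}f^{(k)}(y-z)=1$. On all $n$ samples, put
\[
O_z=\Op[f^{(k)}(\cdot-z),\chi,N]\quad(z\in\Lambda),\qquad O_*=\Op[1,1-\chi,N].
\]
These operators add up to $I$. We claim that there are $\eta_n\ge0$ with $\eta_n\to0$ such that
\begin{equation}\label{povm}
M_x=\frac{O_x+\eta_nI}{1+(|\Lambda|+1)\eta_n},\qquad x\in\Lambda\cup\{*\},
\end{equation}
is a measurement in $\mathsf M$.

\subsection{Membership in $\PPT_\alpha$}
Choose a smooth function $\psi\ge0$ of period 4 that equals one on $[0,\alpha]$ and vanishes at all points of $[0,1]$ larger than $\alpha+\delta$. On ${\cal H}\oplus{\cal H}$ put $\tilde X^i=X^i\oplus(X^i)^\tp$. If $\tilde\omega$ has diagonal blocks $\omega_0$ and $\omega_1^\tp$, put
\[
\tilde\chi(\tilde\omega)=\chi(\omega_0+\omega_1)\,\psi(\tr\omega_1).
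\]
Since $B_{\tilde\omega}(\tilde X)=B_{\omega_0-\omega_1}(X)$, property (T) lets us apply Lemma \ref{pos} to $\tilde X$ and $\tilde\chi$.

The frequencies of $\tilde\chi$ have the form $H\oplus(H^\tp+\lambda I)$. So, under the decomposition $({\cal H}\oplus{\cal H})^{\otimes n}=\bigoplus_A{\cal H}^{\otimes n}$,
\[
\Op[f^{(1)}(\cdot-z),\tilde\chi,N]=\bigoplus_A\psi(|A|/n)\,O_z^{\Gamma_A}.
\]
Hence $O_z^{\Gamma_A}\ge-o(1)I$ uniformly in $|A|\le\alpha n$, including $A=\emptyset$. The same argument with $f=1$ and $1-\chi$ treats $O_*$. This proves the claim for $\PPT_\alpha$.

\subsection{Membership in $\SEP_k$}
Fix groups $A_1,\dots,A_k$. For Hermitian $O$, let $\varsigma(O)$ be the least $\eta\ge0$ for which $O+\eta I$ is separable. The function $\varsigma$ is convex and positively homogeneous. If $O$ is diagonal in a product basis of the groups, then $\varsigma(O)$ is the norm of its negative part. This has two consequences.
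\begin{itemize}
\item[(i)] If $O$ is a series of product unitaries, $\varsigma(O)$ is at most the sum of the moduli of the coefficients.
\item[(ii)] If the $O^{(l)}$ are uniformly bounded and $O^{(l)}\ge-o(1)I$, then $\varsigma(\bigotimes_lO^{(l)})\to0$.
\end{itemize}

Let $v_1,\dots,v_k$ be points of the torus, and let $N=\sum_lN_l$. Write $\Op_l$ for $\Op$ on the group $A_l$, and put
\[
\Phi_z(v)=\sum_{z_1+\dots+z_k=z}\ \bigotimes_l\Op_l[f^{(1)}(\cdot-z_l),\kappa(\cdot-v_l),N_l].
\]
The sum over $z_l\in\Lambda$ forces the $k$ frequencies $\xi_l$ to coincide. Thus $\Phi_z(v)$ does not depend on how $N$ is split. Integration against $\chi_0(v_1+\dots+v_k)$ forces the frequencies $H_l$ to coincide as well. Since $U(\xi,H)$ factorizes over the groups, we get the exact identity
\[
O_z=\int\chi_0(v_1+\dots+v_k)\,\Phi_z(v)\,dv .
\]

Fix $v$ with $\chi_0(\sum_lv_l)\ne0$. If some $\kappa(\cdot-v_l)$ vanishes on ${\cal D}$, then the $l$-th factor tends to zero in norm, and $\varsigma(\Phi_z(v))\to0$.

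Otherwise choose $\omega_l\in{\cal D}$ with $\kappa(\omega_l-v_l)\ne0$. Then $\|\sum_l\omega_l-\rho\|\le\delta$. Every $\omega\in{\cal D}$ with $\kappa(\omega-v_l)\ne0$ lies within $\delta$ of $\omega_l$. Split $N$ as in (S). Lemma \ref{pos} now applies to every factor, and (ii) again gives $\varsigma(\Phi_z(v))\to0$.

In both cases the convergence is uniform over divisions, because the lemma is uniform in $n'$. By (i), $\varsigma(\Phi_z(v))$ is bounded independently of $n$, $v$ and the division. Dominated convergence gives
\[
\max_{A_1,\dots,A_k}\varsigma(O_z)\le\int\chi_0(v_1+\dots+v_k)\max_{A_1,\dots,A_k}\varsigma(\Phi_z(v))\,dv\longrightarrow0 .
\]
The same reasoning applies to
\[
O_*=\int\bigl(1-\chi_0(v_1+\dots+v_k)\bigr)\bigotimes_l\Op_l[1,\kappa(\cdot-v_l),0]\,dv .
\]
This proves the claim for $\SEP_k$.

\subsection{The covariance}
Let $\xi\in\ell^{-1}{\bf Z}^d$ with $\ell|\xi_i|\le2$ for all $i$. Then
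\[
\sum_ze^{i\xi\cdot z}\tr\rho_\theta^{\otimes n}O_z
=a_\xi^k\,e^{-\xi^\tp N\xi/2}\sum_H\chi_H\Bigl(\tr\rho_\theta\,e^{i(\xi\cdot X/\sqrt n+H/n)}\Bigr)^n .
\]
Since $X\in{\cal X}$ and $\chi(\rho)=1$, the value at $\theta_0$ tends to
\[
\varphi(\xi):=a_\xi^k\,e^{-\xi^\tp V'\xi/2}.
\]
The derivative $n^{-1/2}\partial_j$ at $\theta_0$ tends to $i\xi_j\varphi(\xi)$. In both limits, the terms are dominated by a constant times $|\chi_H|(1+\|H\|)$.

Put $u^i=\ell\sin(z_i/\ell)$ on the outcome $z$, and $u=0$ on the outcome $*$. The noise in (\ref{povm}) tends to zero and does not depend on $\theta$. Therefore, as $n\to\infty$,
\begin{gather*}
\E u\to0,\qquad(\Psi_n)_{ij}:=n^{-1/2}\partial_j\E_\theta u^i\big|_{\theta_0}\to\delta_{ij}\,\varphi(e_i/\ell),\\
\E u^iu^j\to\frac{\ell^2}2\Bigl[\varphi\Bigl(\frac{e_i-e_j}\ell\Bigr)-\varphi\Bigl(\frac{e_i+e_j}\ell\Bigr)\Bigr].
\end{gather*}
For these frequencies, $a_\xi^k=1+O(\ell^{-3})$. So as $\ell\to\infty$, the last two limits tend to $\delta_{ij}$ and $V'_{ij}$.

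Finally, $t=n^{-1/2}\Psi_n^{-1}(u-\E u)$ is exactly locally unbiased, and
\[
nV(M)=\Psi_n^{-1}\,\mathrm{Cov}(u)\,(\Psi_n^{-1})^\tp .
\]
Take $\ell$ large, and then $n$ large. We obtain $nV(M)\le V'+\frac\gamma2I=V+\gamma I$. \qed

\end{document}
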